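\documentclass[11pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\PP{\mathbb{P}}
\def\om{\omega}
\def\abar{\bar a}
\def\bbar{\bar b}
\def\cbar{\bar c}
\def\dbar{\bar d}
\def\mbar{\bar m}
\def\res{\mathord{\upharpoonright}}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{Generically presentable structures without Scott analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knight, Montalb\'an and Schweber, and independently Kaplan and Shelah, proved that a forcing notion generically presents a structure with no copy in the ground model exactly when it makes $\om_2$ countable. We give a short, self-contained proof of both directions. To obtain copies in the ground model, we read complete invariants for the orbits of tuples directly from the forcing relation. This removes the Scott analysis, the change of language, and the restriction on the size of the language. For the converse, we replace the Laskowski--Shelah theory by a colored graph due to Hjorth, whose relevant properties take only a few lines to prove.
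\end{abstract}

\maketitle

\section{Introduction}

Forcing can add a countable structure whose isomorphism type does not depend on the generic filter. The obvious way for this to happen is that a structure from the ground model $V$ becomes countable. Is it the only way? Knight, Montalb\'an and Schweber \cite{KMS16} came to this problem from a question of Slaman in computable structure theory, and Kaplan and Shelah \cite{KS16} came to it from a question of Zapletal. We use the terminology of \cite{KMS16}.

\begin{definition}
Let $W\supseteq V$ be a model of ZFC, let $\A\in W$ be a structure that is countable in $W$, and let $\PP\in V$ be a poset. We say that $\A$ is \emph{generically presentable by $\PP$} if, whenever $G$ is $\PP$-generic, $V[G]$ contains a structure with domain $\om$ that is isomorphic to $\A$ in $W[G]$.
\end{definition}

\begin{remark}
All models of ZFC below are transitive, and the reader may take them to be countable, so that generic filters exist. We assume the condition in the definition only for filters generic over $W$. Languages belong to $V$ (this is automatic, by Lemma \ref{solovay}) and may have any size. We make them relational by replacing functions with their graphs, and we count equalities as atomic formulas. A poset \emph{makes $\lambda$ countable} if every condition forces that $\lambda$ is countable.
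\end{remark}

The main theorem of \cite{KMS16} is a dichotomy at $\om_2$. Its positive half is the following.

\begin{theorem}[{\cite[Theorems 1.5 and 3.13, Proposition 3.7]{KMS16}}]\label{main}
Suppose $\A\in W$ is generically presentable by a poset $\PP$ that does not make $\om_2^V$ countable. Then there is $\B\in V$, of size at most $\aleph_1$ in $V$, such that $\A\cong\B$ in $W$. If $\PP$ does not make $\om_1^V$ countable, then $\B$ can be taken to be countable in $V$.
\end{theorem}

The other half says that the hypothesis cannot be weakened.

\begin{theorem}[{\cite[Theorems 1.8 and 3.17]{KMS16}}]\label{converse}
There is a structure $\M$ in a generic extension of $V$, in a finite language, that has no copy in $V$ and is generically presentable by every poset making $\om_2^V$ countable. Moreover, $\M$ is generically Muchnik reducible to $(\om_2^V,<)$. That is, in any generic extension, every ordering of $\om$ of type $\om_2^V$ computes a copy of $\M$.
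\end{theorem}

Both earlier proofs of Theorem \ref{main} begin with the transfinite Scott analysis of $\A$. They code the resulting infinitary formulas by sets, show that these sets lie in $V$, and turn them into the symbols of a new language. In \cite{KMS16}, one then builds a Fra\"iss\'e limit of size at most $\aleph_1$ in the new language, as in \cite{DPSS09}, and recovers the original relations from it. In \cite{KS16}, one passes to a complete first order theory and applies the theorem of Knight, Kueker and Shelah on atomic models of theories of size $\aleph_1$ (see \cite[Proposition 4.2]{KS16}). Shani's recent survey \cite[Section 3.1]{Sha26} also describes the route through atomic models. Both proofs assume that the language becomes countable in the extension.

Our observation is that the Scott analysis is unnecessary, because the hypothesis of the theorem already supplies invariants. If $\nu$ names a copy of $\A$, then the orbit of a tuple $\abar$ is determined by the set
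\[
\{(p,\mbar): p\Vdash(\nu,\mbar)\cong(\A,\abar)\}.
\]
Once these sets are known to lie in $V$, one recursion and one back-and-forth argument produce the copy. We use no infinitary logic, Scott ranks, auxiliary languages or atomic models, and the size of the language plays no role. The same invariants give the theorem of \cite{KMS16} on rigid structures in a few lines.

Several ingredients come from earlier work. The plan of moving invariants into $V$ by Solovay's lemma and then counting them is that of \cite{KMS16,KS16}. The recursion in Lemma \ref{recursion} is the classical $\aleph_1$ amalgamation argument behind the results just cited, carried out one point at a time. The closest precedent for our invariants is \cite[Section 4]{KMS16}, where the elements of a rigid structure are represented by pairs consisting of an integer and a condition. For the general theory of names of this kind, see \cite[Chapter 2]{LZ20}.

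The earlier proofs of the negative half quote a construction of Laskowski and Shelah \cite{LS93}. We keep the idea from \cite{KMS16} of attaching the ordering $\om_2$ to a set of indiscernibles. However, we attach it to the vertex labels of a graph constructed by Hjorth \cite{Hjo02}; see \cite[Section 2]{LuS21} for a description of this graph, and \cite{BFKL16} for related examples. The graph and the bound on its size are Hjorth's. They are simple enough that we prove everything we need about them.

Section \ref{sec:types} introduces the invariants, Section \ref{sec:om2} proves the two theorems, and Section \ref{sec:rigid} treats rigid structures.

\section{Orbits and the ground model}\label{sec:types}

\subsection{Two standard facts}
Apart from the forcing theorem, we need only the next two lemmas. We include their usual proofs.

\begin{lemma}\label{absolute}
Let $U\subseteq U'$ be models of ZFC, and let $\C,\D\in U$ be countable in $U$. For finite tuples $\cbar$ and $\dbar$, we have $(\C,\cbar)\cong(\D,\dbar)$ in $U$ if and only if this holds in $U'$.
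\end{lemma}

\begin{proof}
Enumerate both structures in $U$. Consider the tree of finite chains $f_0\subseteq\dots\subseteq f_n$ of finite partial isomorphisms taking $\cbar$ to $\dbar$, in which the domain and range of $f_i$ contain the first $i$ elements of $\C$ and $\D$, respectively. This tree is the same in both models. It is ill-founded exactly when an isomorphism exists, and well-foundedness is absolute.
\end{proof}

\begin{lemma}[Solovay \cite{Sol70}]\label{solovay}
If $\PP\in V\subseteq W$ and $G$ is $\PP$-generic over $W$, then $W\cap V[G]=V$.
\end{lemma}

\begin{proof}
Let $x\in W\cap V[G]$. By induction on rank, we may assume that $x\subseteq V$, so that $x\subseteq z$ for some rank-initial segment $z$ of $V$. Write $x=\tau[G]$ with $\tau\in V$, and take $p\in G$ forcing $\tau=\check x$ over $W$. Then $x=\{y\in z:p\Vdash\check y\in\tau\}$. Forcing for atomic formulas is the same over $V$ and over $W$, so $x\in V$.
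\end{proof}

\subsection{Types from the forcing relation}\label{setup}
Suppose $\A\in W$ is generically presentable by $\PP$. Fix a filter $G$ that is $\PP$-generic over $W$, and a name $\nu\in V$ such that $\nu[G]$ has domain $\om$ and is isomorphic to $\A$ in $W[G]$.

\begin{definition}
Let $\C$ be a countable structure in a model $U\supseteq V$ of ZFC. The \emph{type} of a tuple $\cbar\in\C^n$ is
\[
\tp_\C(\cbar)=\{(p,\mbar)\in\PP\times\om^n : p\Vdash(\nu,\mbar)\cong(\C,\cbar)\}.
\]
Here the forcing is over $U$, the parameters $\C,\cbar,\mbar$ stand for their check names, and the forced statement includes the assertion that $\nu$ is a structure with domain $\om$.
\end{definition}

Clearly, isomorphisms in $U$ preserve types. Types also do not change when $U$ is enlarged to $U'$. Indeed, for $H$ generic over $U'$, Lemma \ref{absolute} shows that $(\nu[H],\mbar)\cong(\C,\cbar)$ has the same truth value in $U[H]$ and in $U'[H]$. So a condition that decides this statement over $U$ decides it the same way over $U'$. Since such conditions are dense, the two forcing relations agree on the statement.

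We write $\tp$ for $\tp_\A$, and we let $T=\{\tp(\abar):\abar\in\A^{<\om}\}$. From now on, ``type'' means ``element of $T$.''

\begin{lemma}\label{orbits}
We have $\tp(\abar)=\tp(\bbar)$ if and only if some automorphism of $\A$ in $W$ takes $\abar$ to $\bbar$.
\end{lemma}

\begin{proof}
In $W[G]$, we have $(\nu[G],\mbar)\cong(\A,\abar)$ for some $\mbar$. Some $p\in G$ forces this, so $(p,\mbar)\in\tp(\abar)$. If $\tp(\abar)=\tp(\bbar)$, it follows that $(\A,\abar)\cong(\nu[G],\mbar)\cong(\A,\bbar)$ in $W[G]$. By Lemma \ref{absolute}, $(\A,\abar)\cong(\A,\bbar)$ in $W$. The converse holds because isomorphisms preserve types.
\end{proof}

Thus the type of a tuple determines its length, the types of its subtuples, and the atomic formulas it satisfies. We record this information in two sets:
\begin{align*}
\mathrm{Res}&=\{(\tp(\abar),I,\tp(\abar\res I)):\abar\in\A^n,\ I\subseteq n,\ n\in\om\},\\
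\mathrm{At}&=\{(\tp(\abar),\varphi):\varphi\text{ is atomic and }\A\models\varphi(\abar)\},
\end{align*}
where $\abar\res I$ is the subtuple of $\abar$ in the positions belonging to $I$.

\begin{proposition}\label{inV}
The sets $T$, $\mathrm{Res}$ and $\mathrm{At}$ belong to $V$. Moreover, $T$ is countable both in $W$ and in $V[G]$.
\end{proposition}

\begin{proof}
We defined these sets in $W$ from $\A$. Make the same definitions in $V[G]$ from the structure $\C=\nu[G]$. Neither computation changes on passing to $W[G]$, and there $\A\cong\C$, so the results are equal. The three sets therefore lie in $W\cap V[G]=V$. Finally, $T$ is an image of $\A^{<\om}$ in $W$ and an image of $\om^{<\om}$ in $V[G]$.
\end{proof}

\section{The dichotomy at $\om_2$}\label{sec:om2}

\subsection{When $\om_2$ stays uncountable}
Assume the hypothesis of Theorem \ref{main}. In Section \ref{setup}, choose $G$ so that $\om_2^V$ is uncountable in $V[G]$. If $\PP$ does not make $\om_1^V$ countable, choose it so that $\om_1^V$ is uncountable in $V[G]$. Let $\kappa$ be the cardinality of $T$ in $V$. There are types of every length, so $\kappa$ is infinite. By Proposition \ref{inV}, $\kappa$ is countable in $V[G]$ and in $W$. Hence $\kappa\le\om_1^V$, and in the second case $\kappa=\om$. We will build a copy of $\A$ on a subset of $\kappa$.

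Let $s$ be a finite set of ordinals. We regard a map $h\colon s\to\A$ as the tuple of its values, listed in increasing order of the arguments. An \emph{$s$-type} is a type of length $|s|$ whose positions are indexed by $s$ in this way. For an $s$-type $t$ and $r\subseteq s$, the restriction $t\res r$ is the $r$-type given by $\tp(h)\res r=\tp(h\res r)$. This operation can be computed in $V$ from $\mathrm{Res}$.

\begin{lemma}\label{amalgam}
Let $r$ and $s$ be finite sets of ordinals, and let $t$ be an $s$-type.
\begin{enumerate}
\item {\bf (Extension)} If $r\subseteq s$, then every map $h\colon r\to\A$ of type $t\res r$ extends to a map $s\to\A$ of type $t$.
\item {\bf (Amalgamation)} If an $r$-type $u$ agrees with $t$ on $r\cap s$, then some $(r\cup s)$-type restricts to both $u$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take any $k\colon s\to\A$ of type $t$. By Lemma \ref{orbits}, some automorphism $\sigma$ takes $k\res r$ to $h$, and $\sigma\circ k$ is as required. For (2), take $h\colon r\to\A$ of type $u$. Use (1) to extend $h\res(r\cap s)$ to a map $k\colon s\to\A$ of type $t$, and take $\tp(h\cup k)$.
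\end{proof}

Amalgamation mentions only $T$ and $\mathrm{Res}$, so it is true in $V$. This lets us assign types to the finite subsets of $\kappa$ while working there.

\begin{lemma}\label{recursion}
In $V$, there is a function $F$ assigning an $s$-type $F(s)$ to each finite $s\subseteq\kappa$, such that:
\begin{enumerate}
\item[(a)] $F(s)\res r=F(r)$ whenever $r\subseteq s$;
\item[(b)] if $t$ is a type of length $|s|+1$ whose first $|s|$ positions have type $F(s)$, then $F(s\cup\{\alpha\})=t$ for some $\alpha<\kappa$ above all elements of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in $V$. Let $(s_\alpha,t_\alpha)_{\alpha<\kappa}$ list $[\kappa]^{<\om}\times T$, with each pair appearing cofinally often. Let $F(\emptyset)$ be the unique type of length $0$. At stage $\alpha$, the function $F$ is defined and satisfies (a) on the finite subsets of $\alpha$, and we extend it to the finite subsets of $\alpha+1$.

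If $s_\alpha\subseteq\alpha$ and $t_\alpha$ is an $(s_\alpha\cup\{\alpha\})$-type restricting to $F(s_\alpha)$, put $r_0=s_\alpha$ and $u_0=t_\alpha$. Otherwise, put $r_0=\emptyset$ and let $u_0$ be any $\{\alpha\}$-type. Since $\kappa\le\om_1$, we can write $\alpha$ as the union of finite sets $r_0\subseteq r_1\subseteq\cdots$. Suppose $u_n$ is an $(r_n\cup\{\alpha\})$-type restricting to $F(r_n)$. Then $u_n$ and $F(r_{n+1})$ agree on the intersection $r_n$ of their index sets. By Amalgamation, some $(r_{n+1}\cup\{\alpha\})$-type $u_{n+1}$ restricts to both. For finite $r\subseteq\alpha$, define
\[
F(r\cup\{\alpha\})=u_n\res(r\cup\{\alpha\}),\qquad\text{for any $n$ with $r\subseteq r_n$.}
\]
The choice of $n$ does not matter, and (a) persists because each $u_n$ restricts to $F(r_n)$. The choice of $u_0$ at the various stages gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
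Work in $W$. Call a map $h\colon s\to\A$, with $s\subseteq\kappa$ finite, \emph{good} if $\tp(h)=F(s)$. The empty map is good. By (a) and Extension, a good map has a good extension with any given $\alpha<\kappa$ in its domain. By (b), applied to the type of $h$ followed by $a$, a good map $h$ has a good extension with any given $a\in\A$ in its range. Both $\kappa$ and $\A$ are countable in $W$. Alternating these two steps, we obtain a surjection $f\colon\kappa\to\A$ that is the union of a chain of good maps. By (a), $\tp(f\res s)=F(s)$ for all finite $s\subseteq\kappa$.

For atomic $\varphi$, we can therefore tell whether $\A\models\varphi(f(\alpha_1),\dots,f(\alpha_n))$ from $F(\{\alpha_1,\dots,\alpha_n\})$ and $\mathrm{At}$, and both $F$ and $\mathrm{At}$ lie in $V$. Hence $V$ contains the set
\[
B=\{\alpha<\kappa: f(\beta)\neq f(\alpha)\text{ for all }\beta<\alpha\},
\]
and it contains the structure $\B$ obtained by pulling the relations of $\A$ back to $B$ along $f$. This structure has size at most $\kappa$ in $V$, and $f\res B\in W$ is an isomorphism from $\B$ onto $\A$.
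\end{proof}

\subsection{When $\om_2$ becomes countable}
In this subsection, a \emph{graph} is a set $X$ with an edge coloring $c\colon[X]^2\to\om$ and a vertex labeling $\ell\colon X\to\om$. Embeddings preserve colors and labels. A subgraph $Y$ is \emph{closed} in $X$ if, for each $x\in X\setminus Y$, the colors $c(x,y)$ for $y\in Y$ are pairwise distinct. The empty set is closed, and a closed subgraph of a closed subgraph is closed.

\begin{definition}[after Hjorth \cite{Hjo02}]
A graph $X$ is \emph{full} if:
\begin{enumerate}
\item[(i)] every finite subset of $X$ is contained in a finite closed subgraph;
\item[(ii)] whenever $Y$ is closed both in $X$ and in a finite graph $Z$, the identity on $Y$ extends to an embedding of $Z$ onto a closed subgraph of $X$.
\end{enumerate}
\end{definition}

Taking $Y=\emptyset$ in (ii), we see that a full graph uses every label.

\begin{lemma}\label{full}
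There is a computable full graph, and any two countable full graphs are isomorphic.
\end{lemma}

\begin{proof}
By (i) and (ii), the isomorphisms between finite closed subgraphs of two full graphs form a back-and-forth system. This gives uniqueness.

For existence, list effectively the pairs $(Y,Z)$ in which $Z$ is a finite graph on a subset of $\om$ and $Y$ is closed in $Z$, with each pair appearing infinitely often. Start with $X_0=\emptyset$, and let $(Y,Z)$ be the $n$th pair. If $Y$ is not a closed subgraph of $X_n$, put $X_{n+1}=X_n$. Otherwise, rename the vertices of $Z\setminus Y$ as the least integers outside $X_n$, and let $X_{n+1}=X_n\cup Z$. Give the edges between $X_n\setminus Y$ and $Z\setminus Y$ distinct colors that occur in neither $X_n$ nor $Z$. Since $Y$ is closed in both $X_n$ and $Z$, both $X_n$ and $Z$ are closed in $X_{n+1}$.

The union $X$ of the $X_n$ is a computable graph on $\om$. Each $X_n$ is closed in $X$, which gives (i). A finite closed subgraph of $X$ is closed in every $X_n$ that contains it, so the construction also gives (ii).
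\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Fix a computable full graph $(X,c,\ell)$. For an ordering $\prec$ of $\om$, let $\M_\prec$ be the structure with three sorts: the vertices $X$, the colors $(\om,<)$, and the labels $(\om,\prec)$, together with relations for $c$ and $\ell$. We identify its domain with $\om$ in a computable way, so that $\prec$ computes $\M_\prec$.

Suppose $g\colon(\om,\prec)\to(\om,\prec')$ is an isomorphism. Permuting the labels preserves fullness, so Lemma \ref{full} gives an isomorphism $h$ from $(X,c,g\circ\ell)$ to $(X,c,\ell)$. Using $h$ on vertices, the identity on colors and $g$ on labels, we get $\M_\prec\cong\M_{\prec'}$.

Now let $W$ be a generic extension in which $\om_2^V$ is countable, and let $\M=\M_\prec$ for some $\prec\ \in W$ of order type $\om_2^V$. Every extension of $V$ in which $\om_2^V$ is countable contains orderings $\prec'$ of $\om$ of this type. Each of them computes $\M_{\prec'}$, which is isomorphic to $\M$ in any model of ZFC containing both. This proves generic presentability and the Muchnik reduction.

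Finally, suppose $\N\in V$ is isomorphic to $\M$ in some extension. Well-foundedness and order types are absolute, so in $V$ the colors of $\N$ have order type $\om$ and its labels have order type $\om_2$. Every label is used, so $\N$ has at least $\aleph_2$ vertices in $V$. Property (i) also holds for $\N$ in $V$, since it concerns only finite sets of vertices.

Work in $V$. For each pair $e$ of vertices of $\N$, choose a finite closed set $e^*\supseteq e$. Closing a set of $\aleph_1$ vertices under this operation, we get a set $Y$ of size $\aleph_1$ such that $e^*\subseteq Y$ for all $e\in[Y]^2$. Take a vertex $x\notin Y$. For distinct $y,y'\in Y$, the closed set $\{y,y'\}^*$ omits $x$, so $c(x,y)\neq c(x,y')$. Thus $y\mapsto c(x,y)$ is an injection of $Y$ into a countable set, a contradiction.
\end{proof}

\section{Rigid structures}\label{sec:rigid}

For a rigid structure, the types themselves can serve as the elements of the copy, and no hypothesis on the poset is needed.

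\begin{theorem}[{\cite[Theorem 4.1]{KMS16}}]
If $\A\in W$ is rigid and generically presentable, then $\A$ is isomorphic in $W$ to a structure in $V$.
\end{theorem}

\begin{proof}
By Lemma \ref{orbits} and rigidity, $a\mapsto\tp(a)$ is a bijection from $\A$ onto the set of types of length $1$. Transfer the relations of $\A$ along this bijection. Then $R(t_1,\dots,t_n)$ holds exactly when some type of length $n$ satisfies $R(x_1,\dots,x_n)$ and restricts to $t_i$ in the $i$th position, for each $i$. This condition uses only $T$, $\mathrm{Res}$ and $\mathrm{At}$, so the resulting structure lies in $V$ by Proposition \ref{inV}.
\end{proof}

\end{document}
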